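\documentclass[nofootinbib,aps,pre,twocolumn]{revtex4}
\usepackage{bm,amsmath,amssymb}
\begin{document}
\title{Collective Carnot Information Engine Wastes Only a Bounded Amount of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An information engine that consults its memory only once, to apply a single unitary, generally cannot turn all the measured information into work. In the two-level Carnot information engine of Xiao, Zeng, and Wang, a fixed amount is lost for every spin. Here we find the optimal engine of this kind for $N$ copies of any finite-level system and any measurement with finitely many outcomes. We prove that for a generic measurement the least \emph{total} loss converges to $\frac12\ln(1+U/V)$ as $N\to\infty$. Here $U$ is the variance of the post-measurement entropy and $V$ is the mean variance of the post-measurement surprisal. The nongeneric cases are also determined. This fixes the maximum work at 100\% efficiency up to a vanishing error. For two-level systems the generic optimum is reached by noninteracting spins with two frequencies.
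\end{abstract}
\maketitle

\textit{Introduction}.$-$Measurement and feedback allow an engine to convert information into work \cite{Szilard,Parrondo}. With an amount $I$ of information, an engine that draws heat $Q_\mathrm{h}$ from a hot reservoir can exceed the Carnot efficiency $\eta_\mathrm{C}=1-\beta_\mathrm{h}/\beta_\mathrm{c}$ by at most $I/(\beta_\mathrm{c}Q_\mathrm{h})$ \cite{SU08}. This Sagawa--Ueda bound is attainable if the whole protocol may depend on the outcome \cite{Jacobs,HP11}. The memory must then be kept, and must steer the Hamiltonian, during quasistatic strokes.

The Carnot information engine (CIE) of Xiao, Zeng, and Wang \cite{XZW} needs much less control. The outcome decides one spin flip, and all later strokes are the same in every run. They showed that this engine can surpass $\eta_\mathrm{C}$ and reach 100\% efficiency. However, the flip leaves a correlation between spin and memory that is then dissipated, and $N$ such engines lose $N$ times as much. Their subsequent engines use outcome-dependent level spacings instead \cite{XZW26}. A similar shortfall of unitary feedback appears in daemonic work extraction \cite{Francica,Morrone}. Joint unitaries on many copies are known to improve cooling and work extraction at leading order \cite{SV99,AF13}. To our knowledge, the least loss of an engine that uses its record only once has not been determined.

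We solve this problem for $N$ units that share one feedback unitary. We show that: (i) the least total loss converges to an explicit constant, apart from one degenerate case in which it grows as $\frac12\ln N$; (ii) the engine therefore surpasses $\eta_\mathrm{C}$, and reaches 100\% efficiency with positive net work, for every informative measurement; and (iii) for two-level units and generic measurements, the optimum needs no interactions outside the feedback unitary.

Our proof uses the rank of a configuration, a tool from one-to-one data compression. The mean logarithm of the rank was found for sources without side information in Refs.~\cite{Szp08,SzV11}. The variances $V$ and $U+V$ below are the two dispersions of compression with side information \cite{GK21}. Sorted spectra and their lattice corrections were used for finite heat baths in Ref.~\cite{TH17}. The quantity needed here is different: it is the mutual information between the rank and the measurement record. Worst-case coding results \cite{Ryabko} bound it only by $\ln N+O(1)$.

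\textit{Collective Carnot information engine cycle}.$-$The working medium consists of $N$ identical $d$-level units. We keep the five strokes of Ref.~\cite{XZW}. An adiabatic stroke $A\to B$ and a hot isotherm $B\to C$ take the entropy per unit from $S_\mathrm{c}$ to $S_\mathrm{h}$.

At $C$, each unit is measured separately. The outcome $y$ takes finitely many values with probabilities $P_y>0$. It leaves the unit in a state $\rho_y$ with eigenvalues $p_y(x)$ and entropy $S_y$. The information gained per unit is
\begin{equation}
I=S_\mathrm{h}-\bar S,\qquad \bar S=\sum_yP_yS_y .
\end{equation}
For a classical readout, $I$ is the mutual information between the unit and the outcome.

In the control stroke $C\to C'$, the demon applies a unitary $\mathcal U_{\bm y}$ to the medium. It may depend on the whole record $\bm y=(y_1,\dots,y_N)$. With $\rho_{\bm y}=\bigotimes_i\rho_{y_i}$, the averaged state and the unused information are
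\begin{align}
\rho_{C'}&=\sum_{\bm y}P_{\bm y}\,\mathcal U_{\bm y}\rho_{\bm y}\mathcal U_{\bm y}^\dagger,\nonumber\\
I_{C'}&=S(\rho_{C'})-N\bar S .
\end{align}
The record is not consulted again. An adiabatic stroke $C'\to D'$ and a cold isotherm $D'\to A$, both independent of $\bm y$, close the cycle.

Let $Q_\mathrm{h}$ and $Q_\mathrm{c}$ be the mean heats absorbed from the reservoirs. Any outcome-independent return from $C'$ to $C$ obeys the Clausius relation
\begin{equation}
\beta_\mathrm{h}Q_\mathrm{h}+\beta_\mathrm{c}Q_\mathrm{c}=NS_\mathrm{h}-S(\rho_{C'})-\sigma,\quad\sigma\ge0 .
\end{equation}
The net work is $W=Q_\mathrm{h}+Q_\mathrm{c}$, where any energy exchanged with the demon counts as work. This gives the familiar balance \cite{SU08,XZW26}
\begin{equation}\label{balance}
W=\eta_\mathrm{C}Q_\mathrm{h}+\frac{NI-L}{\beta_\mathrm{c}},\qquad L=I_{C'}+\sigma .
\end{equation}
We call $L$ the loss. The engine of Ref.~\cite{XZW} is the case $N=1$, $d=2$.

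\textit{The performance of the collective engine}.$-$Let $q_{\bm y}(1)\ge q_{\bm y}(2)\ge\cdots$ be the eigenvalues of $\rho_{\bm y}$. The best unitary sends the $k$th eigenvector to the $k$th vector of a fixed basis (Appendix~\ref{app:control}). With a reversible return, it gives the least loss
\begin{equation}\label{IN}
I_N=H\Big(\sum_{\bm y}P_{\bm y}q_{\bm y}\Big)-N\bar S\le\ln(1+N\ln d),
\end{equation}
where $H$ is the Shannon entropy.

Two variances govern $I_N$:
\begin{align}
U&=\sum_yP_y(S_y-\bar S)^2,\nonumber\\
V&=\sum_{y,x}P_y\,p_y(x)\,[\ln p_y(x)+S_y]^2 .
\end{align}
We also need an arithmetic property of the numbers $\ln[p_y(x)/p_y(x')]$ formed from the nonzero eigenvalues. If they are all integer multiples of one positive number, let $\Delta$ be the largest such number. Otherwise we set $\Delta=0$ and call the measurement \emph{generic}.

Our main result, proved in Appendices~\ref{app:count} and \ref{app:limit}, is that for every measurement with $V>0$
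\begin{equation}\label{main}
\boxed{\ \lim_{N\to\infty}I_N=I_\infty=\frac12\ln\Big(1+\frac UV\Big)+\Gamma\ }
\end{equation}
with $\Gamma=0$ for a generic measurement. For $\Delta>0$, the exact value of $\Gamma$ is given by Eq.~(\ref{Gamma}), and
\begin{equation}\label{Lambda}
0\le\Gamma\le\Lambda=\ln\frac{\Delta}{1-e^{-\Delta}}-1+\frac{\Delta}{e^\Delta-1}.
\end{equation}
We set $\Lambda=0$ for $\Delta=0$. In the remaining case $V=0$, every $\rho_y$ is flat on its support. Then $I_N=\frac12\ln N+O(1)$ if $U>0$, and $I_N=0$ if $U=0$.

The first term of Eq.~(\ref{main}) has a simple meaning. A unitary cannot change the entropy $\sum_iS_{y_i}$, which varies from record to record by $\sqrt{NU}$. After sorting, this entropy shows up in the logarithm of the rank, but it is masked by fluctuations of size $\sqrt{NV}$. The medium thus remembers the record through a Gaussian channel whose signal-to-noise ratio $U/V$ does not depend on $N$.

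For $V>0$ and $Q_\mathrm{c}\le0<Q_\mathrm{h}$, Eqs.~(\ref{balance}) and (\ref{main}) give the optimal efficiency $W/Q_\mathrm{h}$ at a given heat input:
\begin{equation}\label{eta}
\eta_\mathrm{max}=\eta_\mathrm{C}+\frac{NI-I_\infty+o(1)}{\beta_\mathrm{c}Q_\mathrm{h}} .
\end{equation}
The efficiency is 100\% when $Q_\mathrm{c}=0$. This also holds for the definition preferred in Ref.~\cite{XZW}, which moves the demon's work to the input side. The condition is met by choosing $S_\mathrm{c}=\bar S+L/N$, and then $W=(NI-L)/\beta_\mathrm{h}$. The maximum net work at 100\% efficiency is therefore
\begin{equation}\label{W100}
W_{100}=\beta_\mathrm{h}^{-1}\big[NI-I_\infty+o(1)\big].
\end{equation}
By Eq.~(\ref{IN}), it is positive as soon as $NI>\ln(1+N\ln d)$.

These results respect the second law. For a classical readout, measurement and erasure at the cold temperature cost at least $NI/\beta_\mathrm{c}$ of work \cite{SU09}. Charging this minimum leaves the efficiency $\eta_\mathrm{C}-L/(\beta_\mathrm{c}Q_\mathrm{h})$. At fixed heat input per unit, its gap to $\eta_\mathrm{C}$ now falls as $1/N$, with the optimal coefficient set by Eq.~(\ref{main}). For independent engines the gap does not shrink with $N$.

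A reversible return from $\rho_{C'}$ generally needs a many-body Hamiltonian. For two-level units this can be avoided. A spin with $b=\beta\omega$ has entropy and heat capacity
\begin{equation}
s(b)=\ln(1+e^{-b})+\frac{b}{1+e^b},\quad v(b)=\frac{b^2}{4\cosh^2(b/2)} .
\end{equation}
Let the spins be noninteracting at $D'$, with a fixed fraction at each of two frequencies. Choose these so that the entropy per spin is $\bar S$ and the heat capacity per spin is $U+V$. Appendix~\ref{app:free} shows that this is possible whenever $U,V>0$, with an irrational frequency ratio, and that then
\begin{equation}\label{two}
L\to\frac12\ln\Big(1+\frac UV\Big)+\Lambda .
\end{equation}
For a generic measurement this is exactly the optimum. (If $U=0$, single-spin rotations already give $L=0$.) Matching variances in this way is akin to resource resonance \cite{KCT19}.

One can also keep a single common frequency, so that only the flip of Ref.~\cite{XZW} is replaced. Set $\beta_\mathrm{c}\omega_{D'}=b_*$, where $s(b_*)=\bar S$, and write $V_*=v(b_*)$. The loss is then bounded in $N$ for every measurement with $V>0$. In the generic case
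\begin{equation}\label{one}
L\to\frac12\Big[\ln\frac{V_*}{V}+\frac{U+V}{V_*}-1\Big]+\ln\frac{\sinh(b_*/2)}{b_*/2}.
\end{equation}

\textit{Analysis for the spin-1/2 engine}.$-$Consider the readout of Ref.~\cite{XZW}, with error probability $0<\epsilon<1/2$ and error entropy $S_\epsilon$. Put
\begin{equation}
b=\beta_\mathrm{h}\omega_C>0,\quad p=\frac1{1+e^b},\quad\lambda=\ln\frac{1-\epsilon}{\epsilon}.
\end{equation}
The outcome probabilities are $P_e=p(1-\epsilon)+(1-p)\epsilon$ and $P_g=1-P_e$. The conditional log-odds have magnitudes $b_e=|\lambda-b|$ and $b_g=\lambda+b$, so
\begin{align}
U&=P_eP_g\,[s(b_e)-s(b_g)]^2,\nonumber\\
V&=P_e\,v(b_e)+P_g\,v(b_g).
\end{align}
Both are positive. The measurement is generic exactly when $\lambda/b$ is irrational, which excludes only countably many values of $\epsilon$.

For one spin, sorting gives $I-I_1=\max(S_\mathrm{h}-S_\epsilon,0)$. The flip of Ref.~\cite{XZW} is thus the best single-spin unitary when $\epsilon<p$. When $\epsilon\ge p$, no single-spin unitary gives any net gain over the Carnot cycle. The collective engine gains for every $\epsilon<1/2$ once $N$ is large enough.

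As an example, take $\omega_C=2$, $\beta_\mathrm{h}=0.5$, and $\epsilon=0.24$, values used in Ref.~\cite{XZW}. The formulas above give $I\simeq0.113$, $U\simeq0.030$, and $V\simeq0.270$. The single-spin engine uses $0.031$ nats and loses $0.082$ nats per spin. The collective engine loses $I_\infty\simeq0.052$ nats \emph{in total}, or $0.15$ nats with one common frequency. The work per spin at 100\% efficiency rises by a factor that tends to about $3.6$.

For weak generic readouts, $\lambda\to0$, both $I$ and $I_\infty$ equal $\lambda^2p(1-p)/2$ to leading order. An arbitrarily large array then loses the information of just one spin.

\textit{Implementation scheme}.$-$For spins, the optimal unitary permutes the $2^N$ configurations. Given the record, the probability of a configuration depends only on the numbers of excited spins in the two outcome groups. The resulting $O(N^2)$ classes can be ordered in advance for each group size. Enumerative coding \cite{Cover} then gives the position within a class. The same applies to the target state at $D'$. The permutation and its inverse are therefore computable in polynomial time. Bennett's construction \cite{Bennett} turns them into a reversible circuit of polynomial size, whose scratch bits return to their initial state.

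Some multispin logic is necessary. One might instead flip and swap the spins so as to route them to sites of suitable frequency. With a noninteracting cold stroke, the least loss of all such schemes is $\kappa\sqrt N\,[1+o(1)]$, with $\kappa>0$ given in Appendix~\ref{app:swap}.

\textit{Conclusions}.$-$We have found the optimal CIE that uses its record in a single unitary on the working medium. For a noisy spin readout, the total loss is of order $N$ for independent spins, of order $\sqrt N$ for flips and swaps with a noninteracting cold stroke, and of order one for collective feedback. The last is given exactly by Eq.~(\ref{main}). Steering the slow strokes with the memory can therefore add only a bounded amount of work to an arbitrarily large engine. Like Ref.~\cite{XZW}, we have assumed quasistatic isotherms and ideal control. The rate of convergence in Eq.~(\ref{main}) and the effect of gate errors remain open.

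\appendix
\begin{widetext}
\section{The equations of the control strokes}\label{app:control}
The sum of the $k$ largest eigenvalues is a convex function of a Hermitian matrix \cite{MOA}. For any choice of unitaries, the spectrum of $\rho_{C'}$ is therefore majorized by $\bar q=\sum_{\bm y}P_{\bm y}q_{\bm y}$. The entropy is Schur concave, so $S(\rho_{C'})\ge H(\bar q)$, and sorting into a common basis gives equality. Pure scratch bits only append zeros to each $q_{\bm y}$, so they cannot lower this minimum.

Let $\gamma$ be the cold Gibbs state at $D'$. Relaxation from $\rho_{C'}$ to $\gamma$ absorbs the heat $\beta_\mathrm{c}^{-1}[S(\gamma)+\mathrm{tr}\,\rho_{C'}\ln\gamma]$. The isotherm then absorbs $\beta_\mathrm{c}^{-1}[NS_\mathrm{c}-S(\gamma)]$. Since $\beta_\mathrm{h}Q_\mathrm{h}=N(S_\mathrm{h}-S_\mathrm{c})$, we obtain
\begin{equation}\label{Lgamma}
\beta_\mathrm{c}Q_\mathrm{c}=N(S_\mathrm{c}-\bar S)-L,\qquad L=-\mathrm{tr}\,\rho_{C'}\ln\gamma-N\bar S .
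\end{equation}
Choosing $\gamma=\rho_{C'}$, as a limit if some eigenvalues vanish, gives $L=I_N$.

Let $K$ be the random rank, distributed as $q_{\bm y}$ given $\bm y$. Then $I_N=I(K;\bm y)$. Define the total surprisal $\Xi=-\ln q_{\bm y}(K)$. Jointly with $\bm y$, it is distributed as $-\sum_i\ln p_{y_i}(x_i)$. It is thus a sum of $N$ independent, identically distributed terms of mean $\bar S$ and variance $U+V$. Monotonicity of $q_{\bm y}$ gives $Kq_{\bm y}(K)\le1$, that is, $\ln K\le\Xi$. Comparing $\bar q$ with the distribution proportional to $1/k$ gives
\begin{equation}
H(\bar q)\le\langle\ln K\rangle+\ln\sum_{k\le d^N}\frac1k\le N\bar S+\ln(1+N\ln d).
\end{equation}
This completes the proof of Eq.~(\ref{IN}).

For one spin with the noisy readout,
\begin{equation}
\bar q(2)=\min[p(1-\epsilon),(1-p)\epsilon]+p\epsilon=\min(p,\epsilon),
\end{equation}
which gives $I-I_1=\max(S_\mathrm{h}-S_\epsilon,0)$.

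\section{The number of configurations below a given surprisal}\label{app:count}
Below, $c$ and $C$ are positive constants independent of $N$, and $\varphi_w$ is the centered normal density of variance $w$.

Consider a product of $N$ distributions drawn from a fixed finite list, with the $j$th used $N_j$ times and $N_j/N\to w_j>0$. Let $\xi_j$ be the surprisal of the $j$th distribution, and assume $w=\sum_jw_j\mathrm{Var}\,\xi_j>0$. Define $\Delta$ for this list as in the main text. Let $\Xi$ be the total surprisal and $\mu$ its mean, and put $z=(t-\mu)/\sqrt N$.

The local limit theorems of Stone \cite{Stone} and Gnedenko \cite{GK} state, for identically distributed summands of finite positive variance, that
\begin{equation}\label{LLT}
\sqrt N\,P(t-a<\Xi\le t)=a\varphi_w(z)+o(1)\quad(\Delta=0),\qquad
\sqrt N\,P(\Xi=t)=\Delta\,\varphi_w(z)+o(1)\quad(\Delta>0).
\end{equation}
The first holds for fixed $a>0$, uniformly in real $t$. The second holds uniformly in $t$ on the lattice of $\Xi$.

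Both extend to our product. Write $\Xi=\Xi'+\Xi''$, where $\Xi'$ is a sum of $\lfloor\delta N\rfloor$ independent copies of $\sum_j\xi_j$ and $0<\delta<\min_jw_j$. The summand $\sum_j\xi_j$ has the same $\Delta$. Apply Eq.~(\ref{LLT}) to $\Xi'$ at fixed $\Xi''$, and average over $\Xi''$ with the central limit theorem. The two normal densities convolve to $\varphi_w$. The convergence is uniform because the translates of a normal density are bounded and equicontinuous.

The number of configurations with surprisal at most $t$ is $M(t)=\langle e^\Xi\,\mathbf 1_{\Xi\le t}\rangle$. For $\Delta>0$, sum Eq.~(\ref{LLT}) over the points $t-j\Delta$, $j\ge0$, with weights $e^{-j\Delta}$. For $\Delta=0$, sum over intervals of length $a$ and then let $a\to0$. By dominated convergence,
\begin{equation}\label{count}
M(t)=\frac{e^t}{\sqrt N}\,[c_\Delta\varphi_w(z)+o(1)],\qquad c_\Delta=\frac{\Delta}{1-e^{-\Delta}},\quad c_0=1,
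\end{equation}
uniformly in $t$, with $t$ on the lattice if $\Delta>0$. In particular, for all real $t$,
\begin{equation}\label{countup}
M(t)\le Ce^t/\sqrt N .
\end{equation}

Call a record \emph{typical} if each outcome frequency is within $N^{-1/4}$ of $P_y$. By Hoeffding's inequality, the other records have total probability $O(e^{-2\sqrt N})$. Equations~(\ref{count}) and (\ref{countup}) hold along every sequence of typical records, and hence uniformly over them. In this case $w=V$ and $\mu=\sum_iS_{y_i}$.

\section{The proof of the limiting loss}\label{app:limit}
Assume $V>0$ until the last step. For continuous variables, $H$ denotes differential entropy.

\textit{Step 1: The logarithmic rank.} Let $u$ be uniform on $(0,1)$ and independent of everything else, and set $\ell=\ln(K-u)$. Given $\bm y$, its density is $e^\ell q_{\bm y}(\lceil e^\ell\rceil)=e^{\ell-\Xi}$. Since $\ell$ determines $K$,
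\begin{equation}\label{exact}
I_N=I(\ell;\bm y)=H(\ell)-\langle\Xi-\ell\rangle .
\end{equation}
We have $\Xi-\ln K\ge0$ and $\langle e^{\Xi-\ln K}\rangle\le\sum_{k\le d^N}1/k\le1+N\ln d$. Also $0\le\ln K-\ell\le-\ln(1-u)$. Hence $\langle(\Xi-\ell)^2\rangle=O(\ln^2N)$. Define
\begin{equation}
Z_{1,N}=\frac{\mu-N\bar S}{\sqrt N},\qquad Z_{2,N}=\frac{\Xi-\mu}{\sqrt N},\qquad \zeta_N=\frac{\ell-N\bar S}{\sqrt N}.
\end{equation}
It follows that $\zeta_N-Z_{1,N}-Z_{2,N}\to0$ in mean square, and $\langle\zeta_N^2\rangle\to U+V$.

\textit{Step 2: The limiting distribution.} Given $\bm y$ and $\Xi$, the variable $e^\ell$ is uniform between $M(\Xi^-)$ and $M(\Xi)$. By Eq.~(\ref{count}), $M(\Xi^-)/M(\Xi)\to e^{-\Delta}$ in probability. For $\Delta=0$ this follows from $M(\Xi^-)\ge M(\Xi-a)$ for every $a>0$.

Therefore the conditional law of $R_N=\ln M(\Xi)-\ell$ converges, in probability, to that of a variable $R$ with density $e^{-r}/(1-e^{-\Delta})$ on $[0,\Delta]$. For $\Delta=0$ we set $R=0$. Direct integration gives $\Lambda=\ln c_\Delta-\langle R\rangle$, and for $\Delta>0$ also $\Lambda=\ln\Delta-H(R)$. Equation~(\ref{count}) now yields
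\begin{equation}\label{expand}
\Xi-\ell=\frac12\ln(2\pi NV)+\frac{Z_{2,N}^2}{2V}-\ln c_\Delta+R_N+o_P(1),
\end{equation}
where $o_P(1)$ tends to zero in probability.

For $\Delta>0$ we also need two phases. They are simply omitted from what follows when $\Delta=0$. All finite values of $-\ln p_y(x)$ at fixed $y$ agree modulo $\Delta$; call this residue $a_y$. Fix one outcome $y_0$ and define, modulo $\Delta$,
\begin{equation}
G_N=\sum_i(a_{y_i}-a_{y_0})=\Xi-Na_{y_0},\qquad
\Theta_N=\ell-Na_{y_0}+\frac12\ln(2\pi NV)-\ln c_\Delta .
\end{equation}
The joint characteristic function of $(Z_{1,N},Z_{2,N},G_N)$ at $(t_1,t_2,n)$, with $n$ an integer, is
\begin{equation}\label{char}
\Big\langle\exp\Big[\frac{it_1(S_y-\bar S)-it_2(\ln p_y(x)+S_y)}{\sqrt N}+\frac{2\pi in(a_y-a_{y_0})}{\Delta}\Big]\Big\rangle^N .
\end{equation}
If $n(a_y-a_{y_0})\in\Delta\mathbb Z$ for all $y$, this tends to $e^{-(Ut_1^2+Vt_2^2)/2}$. Otherwise the average has limiting modulus below one, and its $N$th power tends to zero.

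Thus $(Z_{1,N},Z_{2,N},G_N,R_N)$ converges in law to independent variables $(Z_1,Z_2,G,R)$. Here $Z_1$ and $Z_2$ are centered normal variables with variances $U$ and $V$. The variable $G$ is uniform on the closed subgroup of $\mathbb R/\Delta\mathbb Z$ generated by the differences $a_y-a_{y_0}$. By Eq.~(\ref{expand}), the pair $(\zeta_N,\Theta_N)$ converges jointly with them to
\begin{equation}
Z=Z_1+Z_2,\qquad\Theta=G-R-\frac{Z_2^2}{2V}\pmod\Delta .
\end{equation}
The correction in Eq.~(\ref{main}) is
\begin{equation}\label{Gamma}
\Gamma=H(\Theta|Z)-H(R).
\end{equation}
Given $(Z,Z_1,G)$, the phase $\Theta$ is a translate of $-R$. Hence $\Gamma=I(\Theta;Z_1,G|Z)\ge0$. Moreover $H(\Theta|Z)\le\ln\Delta$, so $\Gamma\le\Lambda$. This proves Eq.~(\ref{Lambda}). We have $\Gamma=\Lambda$ when $G$ fills the whole circle.

\textit{Step 3: The lower bound.} Relative entropy, and hence mutual information, is lower semicontinuous under weak convergence of both distributions \cite{Posner}. The pair $(\zeta_N,\Theta_N)$ is a function of $\ell$, and $(Z_{1,N},G_N)$ is a function of $\bm y$. Data processing and the chain rule give
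\begin{equation}\label{lower}
\liminf I_N\ge I(Z,\Theta;Z_1,G)=I(Z;Z_1)+I(\Theta;Z_1,G|Z)=\frac12\ln\Big(1+\frac UV\Big)+\Gamma .
\end{equation}

\textit{Step 4: The upper bound.} Let $\nu_N$ be the normal law with mean $N\bar S$ and variance $N(U+V)$. Let $D_N\ge0$ be the relative entropy of the law of $\ell$ with respect to $\nu_N$. By Step 1,
\begin{equation}\label{Hell}
H(\ell)=\frac12\ln[2\pi eN(U+V)]-D_N+o(1).
\end{equation}
For $\Delta>0$, if $\ell$ were drawn from $\nu_N$, then $(\zeta_N,\Theta_N)$ would converge to $Z$ and an independent uniform phase. Data processing and lower semicontinuity therefore give
\begin{equation}\label{DN}
\liminf D_N\ge\ln\Delta-H(\Theta|Z)=\Lambda-\Gamma .
\end{equation}
For $\Delta=0$ the bound $\liminf D_N\ge\Lambda-\Gamma=0$ is trivial.

On typical records, $e^\ell\le M(\Xi)$ and Eq.~(\ref{countup}) give $\Xi-\ell-\frac12\ln N\ge-\ln C$. On the other records $\Xi-\ell\ge0$, so their negative contribution to the mean of this difference vanishes. Fatou's lemma applied to Eq.~(\ref{expand}) yields
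\begin{equation}\label{fatou}
\langle\Xi-\ell\rangle\ge\frac12\ln(2\pi eNV)-\Lambda-o(1).
\end{equation}
Inserting Eqs.~(\ref{Hell})--(\ref{fatou}) into Eq.~(\ref{exact}) gives $\limsup I_N\le\frac12\ln(1+U/V)+\Gamma$. Together with Eq.~(\ref{lower}), this proves Eq.~(\ref{main}).

Since the two bounds meet, Eq.~(\ref{fatou}) is asymptotically an equality:
\begin{equation}\label{mean}
\langle\Xi-\ell\rangle=\frac12\ln(2\pi eNV)-\Lambda+o(1).
\end{equation}

\textit{Step 5: The case $V=0$.} Now $q_{\bm y}$ is uniform on $e^\mu$ ranks. If $U=0$, all $q_{\bm y}$ coincide and $I_N=0$. If $U>0$, then $\ell=\mu-E$, with $E$ an independent exponential variable of mean one, and $I_N=H(\ell)-1$. The variance of $\ell$ is $NU+1$, so $H(\ell)\le\frac12\ln[2\pi e(NU+1)]$. The local limit theorem for $\mu$ bounds the density of $\ell$ by $C/\sqrt N$, so $H(\ell)\ge\frac12\ln N-\ln C$. Hence $I_N=\frac12\ln N+O(1)$.

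\section{The loss with noninteracting spins}\label{app:free}
Let $d=2$ and $V>0$, so that $0<\bar S<\ln2$.

\textit{Step 1: The two frequencies exist.} For a spin with excitation probability $f\in(0,1/2)$,
\begin{equation}
v+s^2=f\ln^2f+(1-f)\ln^2(1-f),\qquad\frac{d(v+s^2)}{ds}=-2-\ln[f(1-f)] .
\end{equation}
The derivative decreases strictly with $s$. Thus $v+s^2$ is strictly concave in $s$ on $[0,\ln2]$. The mean of $v+s^2$ over the outcomes is $U+V+\bar S^2$. For $U>0$, Jensen's inequality therefore gives $U+V<v(b_*)$.

Fix a large irrational number $r$. For $b_2\in[r^{-1/2},b_*]$, set $b_1=rb_2$ and define $w_1=1-w_2$ by $w_1s(b_1)+w_2s(b_2)=\bar S$. The heat capacity $V'=w_1v(b_1)+w_2v(b_2)$ is continuous in $b_2$. It equals $v(b_*)$ at $b_2=b_*$. At $b_2=r^{-1/2}$ it is below $U+V$ for large $r$, because $v$ vanishes at both $0$ and $\infty$. Hence $V'=U+V$ at some intermediate point, where $0<w_1<1$.

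\textit{Step 2: The loss as an average.} Let $\gamma$ be the product Gibbs state with $w_jN+O(1)$ spins at $\beta_\mathrm{c}\omega=b_j$. We also allow a single group, with $b_1=b_*$ and $V'=V_*$. Sort each $\rho_{\bm y}$ into the basis ordered by decreasing eigenvalue of $\gamma$. Let $M_\gamma$ be the counting function of $\gamma$, and let $\tau=\min\{t:M_\gamma(t)\ge e^\ell\}$ be the surprisal of its $K$th configuration. Equation~(\ref{Lgamma}) becomes
\begin{equation}\label{Ltau}
L=\langle\tau-\ell\rangle-\langle\Xi-\ell\rangle .
\end{equation}

\textit{Step 3: Uniform integrability.} We claim that for large $N$
\begin{equation}\label{UI}
-C\le\tau-\ell-\tfrac12\ln N\le C(1+\zeta_N^2).
\end{equation}
The left inequality follows from Eq.~(\ref{countup}).

For the right inequality, put $z=(t-N\bar S)/\sqrt N$. With probability at least $1/2$ under $\gamma$, the surprisal of the second group, if present, is within $C\sqrt N$ of its mean. For each such value, one number $j$ of excitations in the first group puts the total surprisal in $(t-b_1,t]$. If this group has $n$ spins with excitation probability $f$, then $|j-nf|\le C\sqrt N(1+|z|)$. In particular $0<j<n$ when $|z|\le c\sqrt N$ and $N$ is large. Stirling's bound and $\ln x\le x-1$ give
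\begin{equation}
\binom nj f^j(1-f)^{n-j}\ge\frac1{\sqrt{2n}}\exp\Big[-\frac{(j-nf)^2}{nf(1-f)}\Big].
\end{equation}
Consequently there are constants $c_1$ and $C_1$ such that
\begin{equation}\label{countlow}
M_\gamma(t)\ge N^{-1/2}e^{t-C_1(1+z^2)}\qquad\text{for }|z|\le c_1\sqrt N .
\end{equation}

Take $t=\ell+\frac12\ln N+8C_1(1+\zeta_N^2)$ and $c_2=\min[c_1/3,1/(8C_1)]$. If $|\zeta_N|\le c_2\sqrt N$, then $|z|\le2|\zeta_N|+1\le c_1\sqrt N$ for large $N$. Hence $1+z^2\le8(1+\zeta_N^2)$, and Eq.~(\ref{countlow}) gives $M_\gamma(t)\ge e^\ell$, that is, $\tau\le t$. If $|\zeta_N|>c_2\sqrt N$, then $\tau\le CN$ and $-\ell\le\sqrt N|\zeta_N|$, and both bounds are $O(\zeta_N^2)$. This proves Eq.~(\ref{UI}).

The variable $\zeta_N^2$ converges in law and its mean converges to $\langle Z^2\rangle$, so it is uniformly integrable. By Eq.~(\ref{UI}), so is $\tau-\ell-\frac12\ln N$. Together with Eq.~(\ref{mean}), this already gives $L=O(1)$ for one or two groups.

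\textit{Step 4: The limits.} For two groups with irrational $b_1/b_2$, the state $\gamma$ is generic. Inverting Eq.~(\ref{count}) for bounded $\zeta_N$ gives $\tau=\tau_0+o_P(1)$, where
\begin{equation}
\tau_0=\ell+\frac12\ln(2\pi NV')+\frac{\zeta_N^2}{2V'} .
\end{equation}
Equations~(\ref{mean}) and (\ref{Ltau}) and uniform integrability then yield
\begin{equation}\label{Lgen}
L\to\frac12\Big[\ln\frac{V'}{V}+\frac{U+V}{V'}-1\Big]+\Lambda .
\end{equation}
At $V'=U+V$ this is Eq.~(\ref{two}).

For one group, the surprisals of $\gamma$ form a lattice of spacing $b_*$. By Eq.~(\ref{count}), $\tau$ is the first lattice point above $\tau_0-\ln c_{b_*}+o_P(1)$.

Suppose the measurement is generic. For an integer $n\ne0$, the phase $\exp[-2\pi in\ln p_y(x)/b_*]$ is then not constant, so its mean has modulus below one. As in Eq.~(\ref{char}), $\Xi$ modulo $b_*$ is asymptotically uniform and independent of $(Z_{1,N},Z_{2,N})$. By Eq.~(\ref{expand}), the same is true of $\tau_0$ modulo $b_*$. The distance to the next lattice point is therefore asymptotically uniform on $[0,b_*]$. This adds
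\begin{equation}
\frac{b_*}2-\ln c_{b_*}=\ln\frac{\sinh(b_*/2)}{b_*/2}
\end{equation}
to Eq.~(\ref{Lgen}), in which now $\Lambda=0$ and $V'=V_*$. This proves Eq.~(\ref{one}).

\section{The loss with flips and swaps}\label{app:swap}
For the noisy spin readout, let $m_y=\tanh(b_y/2)$, so that $0\le m_e<m_g<1$. Let $\hat s(m)$ be the entropy of a spin of polarization $m$. After any record-dependent flips and swaps, the vector of conditional polarizations is a signed permutation of $(m_{y_1},\dots,m_{y_N})$. Denote its average over records by $\bar m$. Minimizing Eq.~(\ref{Lgamma}) over product states $\gamma$ gives $L=\sum_i\hat s(|\bar m_i|)-N\bar S$.

The sum of the $k$ largest absolute entries of a vector is convex. Hence $(|\bar m_i|)$ is weakly majorized by the average obtained by aligning all spins and placing those with outcome $g$ first. Since $\hat s$ is concave and decreasing on $[0,1]$, this arrangement is optimal \cite{MOA}.

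Let $F_i$ be the probability that at least $i$ outcomes are $g$. Then $\sum_iF_i=NP_g$, and the least loss is $\sum_iJ(F_i)$, where
\begin{equation}
J(F)=\hat s\big(Fm_g+(1-F)m_e\big)-F\hat s(m_g)-(1-F)\hat s(m_e).
\end{equation}
For $0<F<1$ we have $0<J(F)\le CF(1-F)$. The central limit theorem, with Hoeffding's inequality providing dominated convergence, gives
\begin{equation}
\frac{L}{\sqrt N}\to\kappa=\sqrt{P_eP_g}\int_{-\infty}^{\infty}J(\Phi(z))\,dz>0,
\end{equation}
where $\Phi$ is the standard normal distribution function.
\end{widetext}

\end{document}
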